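\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\TM}{\mathcal{TM}}
\newcommand{\tD}{\widetilde{\mathcal{D}}}
\newcommand{\tid}{\mathbf{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\FPdim}{FPdim}

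\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{REM}[THM]{Remark}
\newtheorem{DEF}[THM]{Definition}

\title{Extended Traces and the Galois-Modular Extension Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Schopieray's conjecture that every pre-modular category embeds in a modular tensor category (MTC) as a subcategory closed under the Galois action. By computing the dimension of the extended trace of an invertible module category, we show that the spherical structure of an MTC extends to any compatible crossed extension, once the grading group is replaced by a double cover. This proves the conjecture for all modularisable categories, with no positivity assumption. In general, however, the conjecture is false. We construct a weakly integral pre-modular category of dimension $2^{13}$ which is not Galois-closed in any MTC. Finally, we show that for pseudo-unitary categories a weakened form of the conjecture does hold.
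\end{abstract}

\maketitle

\section{Introduction}

The goal of this article is to settle a conjecture of Schopieray on the ways in which a pre-modular category can be embedded in a modular one. The conjecture turns out to be true for categories that can be modularised and false in general. The positive half rests on Hardiman's extension of the trace of a module category to the tube category~\cite{Har19}. The counterexample lives where that argument stops, namely in the presence of a transparent fermion. We begin with the background to the conjecture and then describe the contents of each section.

Let $\C$ be a modular tensor category (MTC) with unnormalised S-matrix $\Sc$. The characters of its Grothendieck ring are the functions $X \mapsto \Sc_{XY}/d(Y)$, one for each simple object $Y$. Every automorphism $\gamma$ of $\CC$ therefore defines a permutation $\hat\gamma$ of the simple objects by
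\begin{equation} \label{eq:galois}
\gamma\left( \frac{\Sc_{XY}}{d(Y)} \right) = \frac{\Sc_{X,\hat\gamma(Y)}}{d(\hat\gamma(Y))}.
\end{equation}
This \emph{Galois action} goes back to de Boer--Goeree and Coste--Gannon~\cite{dBG91,CG94} and is a basic tool in the classification of MTCs and of their modular invariants. A pre-modular category has no such action of its own, as its S-matrix may be singular. It can only hope to inherit one from a larger category.

\begin{DEF} \label{def:gme}
A fusion subcategory of an MTC is \emph{Galois-closed} if its set of simple objects is preserved by every $\hat\gamma$. A \emph{Galois-modular extension} of a pre-modular category $\B$ is an MTC which contains $\B$, with its given braiding and spherical structure, as a Galois-closed subcategory.
\end{DEF}

Plavnik, Schopieray, Yu and Zhang proved that a subcategory is Galois-closed if and only if its centraliser is integral~\cite{PSYZ}. Schopieray's conjecture (see~\cite{JF26}) asserts that \emph{every pre-modular category admits a Galois-modular extension}. It may be regarded as a substitute for M\"uger's minimal extension conjecture~\cite{Mug03}, which asks for the centraliser to be as small as possible and is known to fail; see, for example,~\cite{GVR}.

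The closest earlier work is that of Johnson-Freyd~\cite{JF26}. He shows that a braided fusion category with Tannakian symmetric centre has a Galois non-degenerate extension~\cite[Proposition 2.3]{JF26}, and he uses pseudo-unitarity to equip the extension with a spherical structure. When the symmetric centre consists of the unit and a single fermion, a minimal non-degenerate extension exists by a theorem of Johnson-Freyd and Reutter~\cite{JFR}, and again pseudo-unitarity makes it modular. For more on Galois actions in the braided setting see~\cite{Sch26}.

Section~\ref{sec:prelim} records a necessary condition for a weakly integral category to admit a Galois-modular extension. Section~\ref{sec:trace} recalls the extended trace $\TM$ of a module category. In~\cite{Har19} the module category is assumed to be pivotal and it is deduced that $\TM$ is T-invariant. We run this argument backwards: the dimension of $\TM$ can be computed without any such assumption, and it counts the dimension functions on the module category. Section~\ref{sec:spherical} uses this count to extend spherical structures to crossed extensions. The outcome is Theorem~\ref{thm:positive}, which states that \emph{every modularisable pre-modular category admits a Galois-modular extension}, whether or not it is pseudo-unitary.

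Section~\ref{sec:counter} contains the main result. Theorem~\ref{thm:counter} states that \emph{the conjecture is false}. The counterexample is the equivariantisation of
\[
\text{Ising} \boxtimes \text{toric code} \boxtimes \text{toric code} \boxtimes \mathrm{sVec}
\]
by an action of $\ZZ/8 \times \ZZ/8$. It is weakly integral and hence pseudo-unitary. Consequently the main theorem of~\cite{JF26}, which concerns pseudo-unitary categories, cannot hold without a restriction on the symmetric centre. The proposition from~\cite{JF26} quoted above is not affected. The proof of Theorem~\ref{thm:counter} is independent of Sections~\ref{sec:trace} and~\ref{sec:spherical} and reduces to a short computation over $\FF_2$.

Finally, Section~\ref{sec:weak} shows what survives: every pseudo-unitary pre-modular category with positive dimensions lies in an MTC with \emph{weakly} integral centraliser. We do not characterise the categories that satisfy the original conjecture.

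Two of the ideas used below are borrowed. The device of killing a cohomological obstruction by enlarging the group is due to Wang, Wen and Witten~\cite{WWW}, and our construction of the underlying non-degenerate extension is in the same spirit as that of~\cite{JF26}. The counterexample was suggested by the degree two obstruction to lifting a symmetry of a fermionic theory to a modular extension~\cite{GVR,BB22}. We also note that a general obstruction theory for spherical structures on graded extensions is developed in~\cite{CJ25}. We shall not need it.

\vspace{0.8em}

\noindent \textbf{Conventions.} All categories are linear over $\CC$, and module categories are finite and semisimple. Sums over objects run over isomorphism classes of simple objects. We usually write $XY$ for $X \otimes Y$, and $X^\vee$ for the dual of $X$. In a spherical category $\B$ we write $d(X)$ for the dimension of $X$ and $d(\B) = \sum_X d(X)^2$. The centraliser of a subcategory $\B$ of a braided category is denoted $\B'$. The \emph{monodromy} of two objects is their double braiding. A fusion category is \emph{integral} if all of its objects have integer Frobenius--Perron dimension, and \emph{weakly integral} if the category itself does. A weakly integral category is pseudo-unitary, so it has a spherical structure with $d = \FPdim$~\cite[Section 8]{ENO05}. For equivariantisation and braided crossed categories we follow~\cite[Section 4]{DGNO}.

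\section{Preliminaries on Galois-Closed Subcategories} \label{sec:prelim}

For a fusion subcategory $\B$ of an MTC $\C$ we have
\begin{equation} \label{eq:dims}
d(\C) = d(\B)\, d(\B') \quad \text{and} \quad \FPdim(\C) = \FPdim(\B) \FPdim(\B'),
\end{equation}
see~\cite[Theorem 3.2]{Mug03} and~\cite[Theorem 3.14]{DGNO}. We shall also use the following criterion.

\begin{THM}[\cite{PSYZ}] \label{thm:psyz}
A fusion subcategory $\B$ of an MTC is Galois-closed if and only if $\B'$ is integral.
\end{THM}

The obstruction that we exploit comes from the Galois orbit of the unit alone.

\begin{PROP} \label{prop:necessary}
Let $\B$ be a weakly integral pre-modular category with $d = \FPdim$, and suppose that $\B$ admits a Galois-modular extension. Then for every automorphism $\gamma$ of $\CC$ there is an invertible object $J$ in $\B$ whose monodromy with each simple object $X$ of $\B$ is the scalar $\gamma(d(X))/d(X)$.
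\end{PROP}

\begin{proof}
Let $\C$ be the extension and let $J = \hat\gamma(\tid)$, which lies in $\B$. By~\eqref{eq:galois},
\begin{equation} \label{eq:J}
\Sc_{XJ} = d(J)\, \gamma(d(X)) \quad \text{for all simple $X$ in $\C$.}
\end{equation}
If $X$ lies in $\B'$ then $\Sc_{XJ} = d(X)d(J)$, so $\gamma$ fixes $d(X)$. Thus $\gamma$ fixes $d(\B')$. As $d(\B)$ is an integer, \eqref{eq:dims} shows that $\gamma$ fixes $d(\C)$. The orthogonality relations for $\Sc$ now give
\[
d(\C) = \sum_X \Sc_{XJ}\Sc_{X^\vee J} = d(J)^2\, \gamma(d(\C)) = d(J)^2\, d(\C).
\]
Hence $\FPdim(J) = d(J) = 1$ and $J$ is invertible. Its monodromy with a simple object $X$ is then the scalar $\Sc_{XJ}/d(X)$, which is given by~\eqref{eq:J}.
\end{proof}

\section{The Dimension of an Extended Trace} \label{sec:trace}

Let $\F$ be an MTC and let $\Lc$ be a module category over $\F$, with action $\M \colon \F \to \End(\Lc)$. The \emph{trace} of $\M$ is the functor
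\[
\Tr \M \colon Y \mapsto \Hom(\M(Y), \id_{\Lc}) = \bigoplus_X \Hom_{\Lc}(YX,X).
\]
When $\M$ is pivotal, Hardiman extends $\Tr \M$ to a representation $\TM$ of the tube category, or equivalently to an object of the Drinfeld centre $\Zc(\F) = \F \boxtimes \overline{\F}$. Its multiplicities are those of $\alpha$-induction~\cite[Section 3 and Theorem 7.4]{Har19}. We need the construction before knowing that $\M$ is pivotal. We therefore use its description by an adjoint functor, which is due to Brugui\`eres and Natale; see~\cite[Remark 6.8]{Har19}.

An object of $\Zc(\F)$ acts on $\Lc$ by a module endofunctor. This gives a tensor functor $\alpha \colon \Zc(\F) \to \End_{\F}(\Lc)$, whose restrictions to the two factors of $\F \boxtimes \overline{\F}$ are denoted $\alpha^+$ and $\alpha^-$. For simple objects $I$ and $J$ of $\F$ we set
\[
Z_{IJ} = \dim \Hom(\alpha^+(I), \alpha^-(J^\vee)).
\]

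\begin{LEMMA} \label{lem:trace}
The functor $\Tr \M$ is represented by the underlying object of
\[
\TM = \bigoplus_{I,J} Z_{IJ} \cdot I \boxtimes J \ \in \Zc(\F).
\]
\end{LEMMA}

\begin{proof}
The functor $\M$ is a functor of $\F$-bimodule categories. As $\F$ is rigid, so is its right adjoint $\M^{\mathrm{ad}}$, and the unit and counit of the adjunction are bimodule transformations. The adjunction therefore lifts to the centres of these bimodule categories, which are $\Zc(\F)$ and $\End_{\F}(\Lc)$. The lift of $\M$ is $\alpha$. Thus $\M^{\mathrm{ad}}(\id_{\Lc})$, which represents $\Tr \M$, underlies the object of $\Zc(\F)$ that represents $\Hom(\alpha(-), \id_{\Lc})$. The multiplicity of $I \boxtimes J$ in this object is $Z_{IJ}$.
\end{proof}

\begin{DEF}
A \emph{dimension function} on $\Lc$ is a linear functional $\nu$ on the complexified Grothendieck group of $\Lc$ such that $\nu(YX) = d(Y)\nu(X)$ for all $Y$ in $\F$ and $X$ in $\Lc$. The space of dimension functions is denoted $\Dim(\Lc)$.
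\end{DEF}

\begin{PROP} \label{prop:count}
We have
\[
\dim \Dim(\Lc) = \frac{d(\TM)}{d(\F)} = \frac{1}{d(\F)} \sum_{I,J} Z_{IJ}\, d(I)\, d(J).
\]
\end{PROP}

\begin{proof}
The element $r = d(\F)^{-1}\sum_S d(S)[S]$ of the complexified Grothendieck ring satisfies $[Y]r = r[Y] = d(Y)r$, and is therefore idempotent. A functional $\nu$ is a dimension function if and only if $\nu = \nu \circ r$. Hence $\dim \Dim(\Lc)$ is the trace of $r$ on the Grothendieck group of $\Lc$. The trace of $[S]$ is $\dim \Tr\M(S)$, which by Lemma~\ref{lem:trace} is the multiplicity of $S$ in the object underlying $\TM$.
\end{proof}

Recall that $\Lc$ is \emph{invertible} if $\alpha^+$ and $\alpha^-$ are equivalences. They then differ by a braided autoequivalence of $\F$, and this construction identifies invertible module categories with braided autoequivalences~\cite[Section 5]{ENO10}.

\begin{COR} \label{cor:invertible}
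If $\Lc$ is invertible and the corresponding autoequivalence $g$ preserves dimensions, then $\Lc$ admits a non-zero dimension function.
\end{COR}

\begin{proof}
Up to replacing $g$ by its inverse, $Z_{IJ}$ is $1$ if $J^\vee = g(I)$ and $0$ otherwise. Therefore $d(\TM) = \sum_I d(I)\, d(g(I)) = d(\F)$.
\end{proof}

\begin{REM}
A braided autoequivalence preserves dimensions if and only if it preserves twists. The hypothesis of Corollary~\ref{cor:invertible} therefore says exactly that $\TM$ is T-invariant.
\end{REM}

We also need an upper bound. It reflects the fact that the extended trace of an indecomposable pivotal module category is haploid~\cite[Proposition 6.3]{Har19}; compare~\cite{KH26}.

\begin{LEMMA} \label{lem:haploid}
Suppose that $\F$ is a spherical subcategory of a spherical fusion category, and that $\Lc$ is an indecomposable left $\F$-module subcategory of the latter. Then $\Dim(\Lc)$ is one-dimensional.
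\end{LEMMA}

\begin{proof}
The ambient spherical trace restricts to a module trace on $\Lc$. Schaumann proves that an indecomposable module category with a module trace has a dimension matrix of rank one~\cite[Section 5]{Scha13}. The entries of this matrix are $\sum_S d(S) \dim\Hom(SX,X')$, so it is the matrix of $d(\F)\,r$.
\end{proof}

\section{Spherical Structures on Crossed Extensions} \label{sec:spherical}

Let $\D = \bigoplus_{g \in G} \D_g$ be a faithfully graded braided $G$-crossed fusion category whose trivial component is an MTC $\F$. Each $\D_g$ is the invertible module category that corresponds to the action of $g$ on $\F$. Given a surjection $\widetilde{G} \to G$, $g \mapsto \bar g$, the \emph{pullback} $\bigoplus_{g \in \widetilde{G}} \D_{\bar g}$ is a braided $\widetilde{G}$-crossed category with the same trivial component.

\begin{PROP} \label{prop:spherical}
Suppose that $G$ preserves the dimensions of the objects of $\F$. Then there is a central extension $\widetilde{G}$ of $G$ by $\ZZ/2$ such that the pullback of $\D$ has a $\widetilde{G}$-invariant spherical structure extending that of $\F$.
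\end{PROP}

\begin{proof}
Let $\tD$ be the sphericalisation of $\D$~\cite[Remark 3.1 and Proposition 5.14]{ENO05}. This is a spherical fusion category with a tensor functor to $\D$. Its simple objects are the pairs $(X,\phi)$, where $X$ is simple in $\D$ and $\phi \colon X \to X^{\vee\vee}$ is one of the two isomorphisms whose left and right traces agree. The object $\epsilon = (\tid,-1)$ has dimension $-1$, and tensoring with it on either side exchanges the two lifts of each simple object. The spherical structure of $\F$ gives a spherical embedding $\F \subset \tD$. If $\tD_g$ denotes the part of $\tD$ that lies over $\D_g$, then $\tD_e = \F \oplus \epsilon\F$.

We claim that $\tD_g$ is decomposable as a left $\F$-module category. The spherical dimension is a non-zero dimension function on $\tD_g$ which changes sign under $\epsilon$. By Corollary~\ref{cor:invertible} there is a non-zero dimension function on $\D_g$, and its pullback to $\tD_g$ is invariant under $\epsilon$. These two functions are linearly independent, so the claim follows from Lemma~\ref{lem:haploid}.

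As $\tD_g$ is indecomposable over $\tD_e$, it has exactly two components over $\F$, and $\epsilon$ exchanges them. For $X$ simple in $\tD_g$ and $Y$ in $\F$ we therefore have $\Hom(\epsilon YX,X) = 0$. In other words $XX^\vee$ lies in $\F$. Thus $\F$ contains the adjoint subcategory of $\tD$, and so corresponds to a subgroup $U_{\F}$ of the universal grading group $U$ of $\tD$.

This subgroup is normal. Indeed, let $X$ be simple in $\tD_g$ and let $Y$ be simple in $\F$. The object $XYX^\vee$ is homogeneous for the universal grading, so it lies either in $\F$ or in $\epsilon\F$. Its dimension is $d(X)^2d(Y) \neq 0$. By the crossed braiding, its image in $\D$ is isomorphic to $g(Y)XX^\vee$, whose dimension in $\F$ is also $d(X)^2d(Y)$. For an object of $\epsilon\F$ these two numbers would differ by a sign. Hence $XYX^\vee$ lies in $\F$.

Let $\widetilde{G} = U/U_{\F}$. This is a central extension of $G$ by the group generated by the degree of $\epsilon$. It grades $\tD$ with trivial component $\F$, and the functor $\tD \to \D$ restricts to an equivalence on each component. Therefore $\tD$ is tensor equivalent to the pullback of $\D$, which thereby acquires the required spherical structure.

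It remains to check invariance. For $W$ simple of degree $g$ the crossed braiding gives $WX \cong g(X)W$, so $d(g(X)) = d(X)$ for all $X$. As a spherical structure is determined by the dimensions of the simple objects, it is preserved by $g$.
\end{proof}

A pre-modular category is \emph{modularisable} if every non-zero object of its symmetric centre has trivial twist and positive dimension. By~\cite{Bru00,Mug00} these are the categories $\F^G$, where $\F$ is an MTC and $G$ is a finite group acting on $\F$ by braided autoequivalences that preserve the spherical structure.

\begin{THM} \label{thm:positive}
Every modularisable pre-modular category admits a Galois-modular extension.
\end{THM}

\begin{proof}
Let $\B = \F^G$ be as above. By~\cite[Sections 7 and 8]{ENO10}, the action of $G$ is induced by a faithful braided $G$-crossed extension of $\F$ if and only if a certain class in $H^4(G,\CC^\times)$ vanishes. This class is compatible with inflation, so by Lemma~\ref{lem:kill} it vanishes on some finite group surjecting onto $G$. We form the crossed extension for that group and apply Proposition~\ref{prop:spherical}. The result is a finite group $H$ surjecting onto $G$, together with a faithful braided $H$-crossed extension $\D$ of $\F$ that carries an invariant spherical structure extending that of $\F$.

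The equivariantisation $\C = \D^H$ is then braided and spherical, and it is non-degenerate because $\F$ is~\cite[Proposition 4.56]{DGNO}. It is therefore an MTC, and it contains $\B = \F^G \subset \F^H$.

Let $\Pc \subset \D$ be the fusion subcategory formed by the summands of the objects underlying $\B'$. It is graded by a subgroup of $H$. A simple object of $\C$ is supported on one conjugacy class, so the trivial component of $\Pc$ is generated by the objects underlying $\B' \cap \F^H$. These centralise the objects underlying $\B$. Every object of $\F$ is a summand of one of the latter, so they centralise $\F$ and are multiples of $\tid$. Hence $WW^\vee$ is a multiple of $\tid$ for each simple $W$ in $\Pc$, which means that $W$ is invertible. It follows that $\B'$ is integral, and Theorem~\ref{thm:psyz} completes the proof.
\end{proof}

\begin{REM} \label{rem:fermion}
The argument relies on an invertible module category being determined by its autoequivalence. This fails when there is a transparent fermion $f$. The modules over the Clifford algebra $\tid \oplus f$ then form a non-trivial invertible module category which induces the identity, and whose free generator has dimension $\sqrt{2}$. This is the reason for looking at the action of symmetries on Clifford modules in the next section.
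\end{REM}

\section{A Counterexample: Ising Anyons and a Fermion} \label{sec:counter}

Let $\I$ be a braided Ising category with its positive spherical structure~\cite[Appendix B]{DGNO}. It is an MTC with simple objects $\tid$, $\psi$ and $\sigma$, where
\[
\psi\psi = \tid, \qquad \psi\sigma = \sigma, \qquad \sigma\sigma = \tid \oplus \psi, \qquad d(\sigma) = \sqrt{2}.
\]
The twist of $\psi$ is $-1$, as is the monodromy of $\psi$ with $\sigma$.

Let $A$ be the $\FF_2$-vector space with basis $e_1, m_1, e_2, m_2, f$ and quadratic form
\[
q(u_1e_1 + v_1m_1 + u_2e_2 + v_2m_2 + wf) = u_1v_1 + u_2v_2 + w.
\]
Let $\A$ be the pointed pre-modular category with group of simple objects $A$, twists $(-1)^q$ and all dimensions equal to $1$. We consider
\[
\K = \I \boxtimes \A,
\]
which has dimension $2^7$. Its invertible objects form the group $V = A \oplus \FF_2\psi$, written additively. We extend $q$ to $V$ by $q(a + \psi) = q(a) + 1$ and denote the associated bilinear form by $\langle -,- \rangle$. Its radical is spanned by $\psi$ and $f$. We set
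\[
z = \psi + f, \qquad \text{so that } q(z) = 0,
\]
and we let $\pi \colon V \to \FF_2$ be the coefficient of $\psi$.

The remaining simple objects are the $v\sigma$ with $v \in V$, and $v\sigma$ determines $v$ modulo $\psi$. We call these objects \emph{odd} and the invertible ones \emph{even}. The monodromy of $v \in V$ with $v' \in V$ is $(-1)^{\langle v,v' \rangle}$, and its monodromy with $v'\sigma$ is $(-1)^{\langle v,v' \rangle + \pi(v)}$.

\begin{LEMMA} \label{lem:autos}
Let $a \in A$ satisfy $q(a) = 0$ and let $s$ be an isometry of $(A,q)$. Then $\K$ has a braided autoequivalence such that
\[
\sigma \mapsto a\sigma, \qquad \psi \mapsto \psi, \qquad v \mapsto s(v) + \langle a, s(v) \rangle z \quad \text{for } v \in A.
\]
Furthermore, a braided autoequivalence of $\K$ is determined up to monoidal isomorphism by its action on simple objects.
\end{LEMMA}

\begin{proof}
As $q(a) = 0$, there is a braided functor $\Rep(\ZZ/2) \to \A$ sending the sign representation to $a$. Combined with the $\ZZ/2$-grading of $\I$, it gives a braided embedding $\I \to \K$ with $\sigma \mapsto a\sigma$ and $\psi \mapsto \psi$. The image $\I_a$ is modular, so $\K = \I_a \boxtimes \I_a'$ by~\cite[Theorem 3.13]{DGNO}. Comparing dimensions, $\I_a'$ is the pointed category on the subgroup $\{ v \in V \mid \pi(v) = \langle a,v \rangle \}$. Since $z$ lies in the radical and $q(z) = 0$, the map $v \mapsto s(v) + \langle a,s(v) \rangle z$ is an isometry from $A$ onto this subgroup. It is therefore induced by a braided equivalence $\A \to \I_a'$~\cite{JS93}. The product of the two equivalences is the required autoequivalence.

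Now suppose that a braided autoequivalence fixes every simple object. Its restriction to $\A$ is isomorphic to the identity by~\cite{JS93}. So is its restriction to $\I$, as an Ising category has no non-trivial tensor autoequivalences~\cite{Tam00}. The product of these two isomorphisms is monoidal because the autoequivalence respects the braiding between the two factors.
\end{proof}

We apply Lemma~\ref{lem:autos} twice. To define $x$ we take $a = m_1$ and the isometry given by $m_1 \mapsto m_1 + m_2$ and $e_2 \mapsto e_1 + e_2$. To define $y$ we take $a = e_2$ and the isometry given by $m_1 \mapsto e_1 + m_1 + f$. In each case the other basis vectors are fixed. Both $x$ and $y$ fix $\psi$ and $f$, and their other values are as follows.
\begin{equation} \label{eq:table}
\begin{array}{c|ccccc}
 & \sigma & e_1 & m_1 & e_2 & m_2 \\ \hline
x & m_1\sigma & e_1 + z & m_1 + m_2 & e_1 + e_2 + z & m_2 \\
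y & e_2\sigma & e_1 & e_1 + m_1 + f & e_2 & m_2 + z
\end{array}
\end{equation}
Both $xy$ and $yx$ act on $V$ by
\[
e_1 \mapsto e_1 + z, \quad m_1 \mapsto e_1 + m_1 + m_2 + \psi, \quad e_2 \mapsto e_1 + e_2 + z, \quad m_2 \mapsto m_2 + z.
\]
On the other hand,
\[
xy(\sigma) = (e_1 + m_1 + e_2 + z)\sigma \quad \text{and} \quad yx(\sigma) = (e_1 + m_1 + e_2 + f)\sigma.
\]
These objects are isomorphic because $z + f = \psi$. One checks in the same way that $x^4$ and $y^2$ fix every simple object. By Lemma~\ref{lem:autos}, $x$ and $y$ therefore define a homomorphism from $(\ZZ/4)^2$ to the group of isomorphism classes of braided autoequivalences of $\K$.

Let $G = (\ZZ/8)^2$, with generators again denoted $x$ and $y$. An action of $G$ which lifts this homomorphism provides a monoidal isomorphism $\tau \colon xy \to yx$. Given an invertible object $v$ fixed by $x$ and $y$, we choose isomorphisms $\iota_x \colon x(v) \to v$ and $\iota_y \colon y(v) \to v$ and define a scalar $\omega(v)$ by
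\begin{equation} \label{eq:omega}
\iota_y \circ y(\iota_x) \circ \tau_v = \omega(v)\; \iota_x \circ x(\iota_y).
\end{equation}
This scalar is independent of the choices and multiplicative in $v$. If $v$ admits a $G$-equivariant structure then $\omega(v) = 1$.

\begin{LEMMA} \label{lem:action}
There is a braided action of $G$ on $\K$ which is given on objects by~\eqref{eq:table} and satisfies $\omega(f) = 1$.
\end{LEMMA}

\begin{proof}
Let $M$ be the group of monoidal automorphisms of $\id_{\K}$. It is dual to the universal grading group $\ZZ/2 \times A$, so it is an $\FF_2$-vector space. For any group $\Gamma$ mapping to the isomorphism classes of braided autoequivalences, the obstruction to lifting the map to an action lies in $H^3(\Gamma,M)$ and is compatible with inflation. When it vanishes, the lifts form a torsor over $H^2(\Gamma,M)$~\cite{Gal11}. By Lemma~\ref{lem:eight}(i) the obstruction for $(\ZZ/4)^2$ vanishes on $G$, so an action exists.

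As $f$ has order two, $\omega(f) = \pm 1$. Evaluation at $f$ is a $G$-invariant surjection $M \to \{\pm 1\}$. Modifying the action by a class in $H^2(G,M)$ multiplies $\omega(f)$ by the commutator of $x$ and $y$ for the image of that class in $H^2(G,\{\pm 1\})$. By Lemma~\ref{lem:eight}(ii) this commutator can be $-1$, so we may arrange that $\omega(f) = 1$.
\end{proof}

No such adjustment is possible for $\psi$.

\begin{PROP} \label{prop:projective}
For every action of $G$ given on objects by~\eqref{eq:table}, we have $\omega(\psi) = -1$.
\end{PROP}

\begin{proof}
Consider the algebra $E = \sigma\sigma^\vee \cong \tid \oplus \psi$. Its product $\psi\psi \to \tid$ is non-zero, and any two algebra structures on $\tid \oplus \psi$ with this property differ by rescaling $\psi$. We may therefore choose the isomorphisms $\iota_x$ and $\iota_y$ for $v = \psi$ so that they extend to algebra isomorphisms $x(E) \to E$ and $y(E) \to E$.

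Let $\Omega$ be the set of isomorphism classes of simple right $E$-modules whose underlying object is odd. The functor $X \mapsto X\sigma^\vee$ is an equivalence of left $\K$-module categories from $\K$ to the category of right $E$-modules. Hence $v \mapsto v\sigma^\vee$ is a bijection $V \to \Omega$, by means of which we identify these two sets.

Applying $x$ to a module and transporting the action along $\iota_x$ defines a permutation $\hat{x}$ of $\Omega$, and we define $\hat{y}$ in the same way. As $x$ is monoidal we have $\hat{x}(v) = x(v) + \hat{x}(0)$. The object underlying $\hat{x}(0)$ is $x(\sigma) = m_1\sigma$, which determines $\hat{x}(0)$ modulo $\psi$. The same applies to $y$, so there exist $i,j \in \FF_2$ such that
\[
\hat{x}(v) = x(v) + m_1 + i\psi \quad \text{and} \quad \hat{y}(v) = y(v) + e_2 + j\psi.
\]
Since $x$ and $y$ fix $\psi$, the table~\eqref{eq:table} gives
\begin{equation} \label{eq:commutator}
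\hat{x}\hat{y}(0) + \hat{y}\hat{x}(0) = \big(x(e_2) + e_2\big) + \big(y(m_1) + m_1\big) = (e_1 + z) + (e_1 + f) = \psi.
\end{equation}
Thus $\hat{x}$ and $\hat{y}$ do not commute.

Suppose that $\omega(\psi) = 1$. Then, by~\eqref{eq:omega}, $\tau_E$ intertwines the two algebra isomorphisms $xy(E) \to E$ and $yx(E) \to E$ built from $\iota_x$ and $\iota_y$. As $\tau$ is natural and monoidal, $\tau_N$ is then an isomorphism of $E$-modules from $\hat{x}\hat{y}(N)$ to $\hat{y}\hat{x}(N)$ for every module $N$. This contradicts~\eqref{eq:commutator}. As $\psi$ has order two, $\omega(\psi) = -1$.
\end{proof}

We may now prove the main result of this article.

\begin{THM} \label{thm:counter}
Let $G$ act on $\K$ as in Lemma~\ref{lem:action} and let $\B = \K^G$, with its positive spherical structure. Then $\B$ is a weakly integral pre-modular category of dimension $2^{13}$ which admits no Galois-modular extension. In fact, $\B'$ is non-integral for every embedding of $\B$ in a non-degenerate braided fusion category.
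\end{THM}

\begin{proof}
We have $\FPdim(\B) = |G| \FPdim(\K) = 2^{13}$. The action preserves parity, so the object underlying a simple object $X$ of $\B$ is either purely even or purely odd. Accordingly $d(X)$ lies in $\ZZ$ or in $\sqrt{2}\,\ZZ$.

Suppose that $\B$ has a Galois-modular extension and choose $\gamma$ with $\gamma(\sqrt{2}) = -\sqrt{2}$. Proposition~\ref{prop:necessary} provides an invertible object $J$ of $\B$ whose monodromy is $1$ with the even objects of $\B$ and $-1$ with the odd ones. Let $v \in V$ be the object underlying $J$. Every simple object of $\K$ is a summand of an equivariant object of the same parity. Hence $v$ has monodromy $1$ with all of $V$ and $-1$ with $\sigma$. The first condition places $v$ in the span of $\psi$ and $f$, and the second says that $\pi(v) = 1$. Thus $v$ is $\psi$ or $\psi + f$. In both cases $\omega(v) = -1$, by Lemma~\ref{lem:action} and Proposition~\ref{prop:projective}. This is impossible, as $J$ is an equivariant structure on $v$.

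Finally, suppose that $\B$ lies in a non-degenerate braided fusion category $\C$ with $\B'$ integral. The second formula in~\eqref{eq:dims} holds without a spherical structure and shows that $\C$ is weakly integral. The positive spherical structure then makes $\C$ an MTC, in which $\B$ is Galois-closed by Theorem~\ref{thm:psyz}. This has just been excluded.
\end{proof}

\begin{REM}
The symmetric centre of $\B$ consists of the equivariant objects lying over sums of $\tid$ and $f$. It is not Tannakian, as Theorem~\ref{thm:positive} requires. The fermion enters the construction twice. It allows $x$ and $y$ to commute on objects while failing to commute on $\Omega$. It also provides the second candidate $\psi + f$ for $J$, which Lemma~\ref{lem:action} rules out.
\end{REM}

\section{Weakly Integral Centralisers} \label{sec:weak}

The obstruction in Theorem~\ref{thm:counter} is a square root. We finish by showing that, in the pseudo-unitary case, square roots are all that can go wrong.

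\begin{PROP} \label{prop:weak}
Let $\B$ be a pre-modular category with $d = \FPdim$. Then $\B$ embeds in an MTC in which $\B'$ is weakly integral.
\end{PROP}

\begin{proof}
If the symmetric centre of $\B$ is Tannakian then Theorem~\ref{thm:positive} applies. Otherwise, de-equivariantising by its maximal Tannakian subcategory gives $\B = \K^G$, where $\K$ is now a pseudo-unitary braided fusion category with symmetric centre $\mathrm{sVec}$.

By~\cite{JFR}, $\K$ embeds in a non-degenerate braided fusion category $\N$ with $\FPdim(\N) = 2\FPdim(\K)$. This category is pseudo-unitary, so we may give it the positive spherical structure. Such extensions of $\K$ form a torsor over $\ZZ/16$ and are distinguished by their central charges~\cite{LKW}. Precomposing the embedding with $g \in G$ does not change the central charge. Hence there exist a braided autoequivalence $\phi$ of $\N$ and a monoidal isomorphism $\eta \colon \phi|_{\K} \to g$.

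The triples $(g,\phi,\eta)$ form a categorical group. It has finitely many isomorphism classes of objects by Ocneanu rigidity~\cite{ENO05}, its automorphism groups are finite, and it surjects onto $G$. By Lemma~\ref{lem:kill}, its associator class vanishes on some finite group $H$ that surjects onto its group of isomorphism classes. Then $H$ surjects onto $G$ and acts on $\N$, extending its action on $\K$. We obtain embeddings
\[
\B = \K^G \subset \K^H \subset \N^H, \qquad \text{with} \quad \FPdim(\N^H) = \frac{2|H|}{|G|} \FPdim(\B).
\]
The category $\N^H$ is modularisable, so by Theorem~\ref{thm:positive} it lies in an MTC $\C$ with integral centraliser. By~\eqref{eq:dims}, $\FPdim(\B') = \FPdim(\C)/\FPdim(\B)$ is an integer.
\end{proof}

We do not know whether the positivity assumption can be removed from Proposition~\ref{prop:weak}.

\appendix

\section{Lemmas on Group Cohomology}

This appendix contains the two facts about inflation that were used above.

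\begin{LEMMA} \label{lem:kill}
Let $G$ be a finite group, let $M$ be a finite $G$-module or the trivial module $\CC^\times$, and let $n \geq 2$. Every class in $H^n(G,M)$ vanishes after inflation along some surjection from a finite group onto $G$.
\end{LEMMA}

\begin{proof}
A class with coefficients in $\CC^\times$ comes from a finite group of roots of unity, so we may assume that $M$ is finite. Write $G$ as a quotient of a finitely generated free profinite group $P$. As $P$ has cohomological dimension at most one, $H^n(P,M) = 0$. This group is the direct limit of the groups $H^n(H,M)$, where $H$ runs over the finite quotients of $P$ that lie over $G$~\cite[Chapter I]{Ser97}.
\end{proof}

\begin{LEMMA} \label{lem:eight}
Let $M$ be a representation of $(\ZZ/4)^2$ over $\FF_2$, and let $G = (\ZZ/8)^2$ with generators $x$ and $y$.
\begin{enumerate}
\item[(i)] The inflation map $H^3((\ZZ/4)^2,M) \to H^3(G,M)$ is zero.
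\item[(ii)] For every invariant surjection $\ell \colon M \to \FF_2$ there is a class in $H^2(G,M)$ whose image under $\ell$ defines a central extension in which the lifts of $x$ and $y$ do not commute.
\end{enumerate}
\end{LEMMA}

\begin{proof}
We compute cohomology with the tensor product of the standard periodic resolutions of the two cyclic factors. The cochains consist of one copy of $M$ in each bidegree $(i,j)$. The differentials alternate between $x - 1$ and the norm of $x$ in the first direction, and similarly with $y$ in the second. The norm element of $\ZZ/8$ maps to twice the norm element of $\ZZ/4$. Inflation is therefore multiplication by $2^{\lfloor i/2 \rfloor + \lfloor j/2 \rfloor}$ in bidegree $(i,j)$. This is zero when $i + j = 3$, which proves (i).

For the same reason, the norms of both factors of $G$ act on $M$ by zero. Every $\lambda \in M$, placed in bidegree $(1,1)$, is thus a cocycle for $G$. If $\ell(\lambda) = 1$ then its image is the cup product of the two coordinate homomorphisms $G \to \FF_2$. This class has non-trivial commutator on $x$ and $y$, which proves (ii).
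\end{proof}

\end{document}
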